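# Categorification and a positive canonical basis for quantum affine $\mathfrak{gl}_n$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We categorify the integral form of the modified quantum loop algebra of $\mathfrak{gl}_n$. The indecomposable 1-morphisms give a basis with positive structure constants for both multiplication and comultiplication. This basis lifts the canonical bases of all affine $q$-Schur algebras. It contains Lusztig's canonical basis for affine $\mathfrak{sl}_n$ and the canonical basis of the Hall algebra of the cyclic quiver. The 2-category is obtained by interpolating, in the rank, the categories of parity sheaves on affine partial flag varieties.

## 1. Introduction

Fix $n\ge2$, and put $\mathcal Z=\mathbb Z[v^{\pm1}]$ and $\mathcal Z_+=\mathbb N[v^{\pm1}]$. Let $\tilde\Theta$ be the set of integer matrices $(a_{ij})_{i,j\in\mathbb Z}$ with $a_{i+n,j+n}=a_{ij}$, finitely many nonzero entries in each row, and $a_{ij}\ge0$ for $i\ne j$. Let $\Theta$ consist of those whose diagonal is also nonnegative.

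We study the integral modified quantum affine $\mathfrak{gl}_n$ of Du and Fu [DF]. This is a $\mathcal Z$-algebra $\dot U$ with standard basis $[A]$, $A\in\tilde\Theta$, and weight idempotents $1_\lambda$, $\lambda\in\mathbb Z^n$. As in [DF], it is the loop algebra, so the level is zero.

The direct sum $S=\bigoplus_{r\ge0}S(n,r)$ of the affine $q$-Schur algebras has a standard basis $[A]$ and a canonical basis $\{A\}$, both indexed by $\Theta$ [L2]. There is an algebra surjection $\zeta:\dot U\to S$ that sends $[A]$ to $[A]$ for $A\in\Theta$ and to $0$ otherwise.

The divided powers of the Chevalley generators generate a proper subalgebra $\dot U'$. Each $1_\lambda\dot U'$ is a copy of the corresponding part of modified quantum affine $\mathfrak{sl}_n$, so $\dot U'$ carries Lusztig's canonical basis.

### Previous results

Lusztig conjectured that the canonical basis of a modified quantum group of symmetric Kac–Moody type is positive for multiplication and comultiplication [L1, 25.4.2]. For $\dot U'$, compatibility with the bases $\{A\}$ was proved by Schiffmann–Vasserot and McGerty [SV, Mc]. This gives positivity of multiplication (see also [FS]), and positivity of comultiplication is proved in [FL, Fu]. Webster treated multiplication in finite type [We]. Fang and He [FH] recently proved, in all symmetric types, positivity of comultiplication and of products with a spherical parabolic factor.

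These results do not cover $\dot U$, which is not generated by Chevalley generators. Following [BLM], Du and Fu constructed a basis $\theta_A$ of $\dot U$ lifting the bases $\{A\}$. It has negative structure constants [LW, LL]. Fu and Shoji obtained a weak positivity property for $\dot U$ [FS].

Categorifications are known for Kac–Moody quantum groups [KL, Ro], for the positive half of quantum affine $\mathfrak{gl}_n$ [VV, SW], and for each $S(n,r)$ separately [L2, Wi, MT]. To my knowledge, neither a categorification of $\dot U$ nor a positive basis lifting the bases $\{A\}$ was known.

### New results

The algebra $\dot U$ is generated by the semisimple Hall algebra elements $1_\lambda E_\alpha$ and $1_\lambda F_\alpha$, $\alpha\in\mathbb N^n$. For a field $k$, let $\mathcal P_k$ be the 2-category of parity complexes on $n$-step affine flag varieties of all ranks (§3). It categorifies $S$. Its indecomposables give $\{A\}$ in characteristic $0$, and the $\ell$-canonical basis ${}^\ell\{A\}$ in characteristic $\ell$.

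We construct a graded $\mathbb Q[t]$-linear 2-category $\mathcal U$ with object set $\mathbb Z^n$. Its 1-morphisms are generated by pairs $E_\alpha,F_\alpha$ that are biadjoint up to shift. In each degree its 2-morphism spaces are free of finite rank over $\mathbb Q[t]$. For $\tau\in\mathbb C$, let $\mathcal U_\tau$ be obtained by extending scalars to $\mathbb C$ along $t\mapsto\tau$, and then adjoining shifts, finite sums and summands.

**Theorem A.**

1. For every $\tau\in\mathbb C$, the split Grothendieck ring $K_0(\mathcal U_\tau)$ is isomorphic to $\dot U$, compatibly with the generators.
2. There is a 2-functor $\mathcal U_0\to\mathcal P_{\mathbb C}$ that induces $\zeta$ and is full and essentially surjective on every Hom category.

Let $\sigma$ be the automorphism of $\dot U$ that fixes $E_\alpha,F_\alpha$ and adds $\mathbf 1=(1,\dots,1)$ to all weights. Put $\pi_p=\zeta\sigma^p$, and let $I$ be the identity matrix. The order $\sqsubset$ and the coproduct components $\Delta_{\lambda',\lambda''}$ are recalled in §2.

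**Theorem B.** The indecomposable 1-morphisms of $\mathcal U_0$, suitably shifted, give a $\mathcal Z$-basis $\mathbf B=\{b_A\}_{A\in\tilde\Theta}$ of $\dot U$ with the following properties.

1. $b_A$ is bar-invariant and lies in $[A]+\sum_{B\sqsubset A}\mathcal Z[B]$.
2. $b_Ab_B\in\sum_C\mathcal Z_+\,b_C$.
3. $\Delta_{\lambda',\lambda''}(b_A)\in\sum_{B,C}\mathcal Z_+\,b_B\otimes b_C$.
4. $\zeta(b_A)=\{A\}$ if $A\in\Theta$, and $\zeta(b_A)=0$ otherwise.
5. $\mathbf B$ contains Lusztig's canonical basis of $\dot U'$. It also contains every $1_\lambda\theta^{\pm}$, where $\theta^\pm$ is a canonical basis element of the positive or negative Hall algebra.
6. $b_A$ is the unique element of $\dot U$ with $\pi_\ell(b_A)={}^\ell\{A+\ell I\}$ for all sufficiently large primes $\ell$.

**Corollary C.** For each $A\in\tilde\Theta$ there is a nonzero $h\in\mathbb Z[t]$ such that ${}^\ell\{A+pI\}=\{A+pI\}$ for all large integers $p$ and all primes $\ell\nmid h(p)$.

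### Method

We show that the part of $\mathcal P_k$ at weight $\lambda+p\mathbf 1$ depends polynomially on $p$. There are two main steps. A single locally finite set of diagrams spans the morphisms in every rank and characteristic (§4). The value of a closed diagram is polynomial in $p$, even for small $p$ (§5).

The construction is modelled on Deligne's interpolation categories and their relation to large characteristic [De, Ha]. Reduction to upward diagrams is an idea from [KL], and our state sums are analogous to the foam evaluation of [RW]. Section 9 shows why the simpler limit of the elements $\{A+pI\}$ does not work.

## 2. The algebra

Indices of weights are read modulo $n$, and $\langle a,b\rangle=\sum_{i=1}^na_i(b_i-b_{i+1})$.

A *letter* is $E_\alpha$ or $F_\alpha$ with $0\ne\alpha\in\mathbb N^n$. These are the elements $\tilde u^\pm_\alpha$ of [DF]. Thus $1_\lambda E_\alpha=[A]$, where $A$ has row sums $\lambda$ and its only off-diagonal entries are $a_{i,i+1}=\alpha_i$. For $F_\alpha$ they are $a_{i+1,i}=\alpha_i$. We put $E_0=F_0=1$.

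A *word* is an expression $w=1_\lambda G_1\cdots G_s$ in letters. It has a left weight $\lambda$ and a right weight. Its *size* is the sum of all entries of all its subscripts. The word $w^\vee$ is obtained by reversing $w$ and exchanging $E$ and $F$. An *EF-word* is a word in the $E$'s followed by a word in the $F$'s, and *FE-words* are defined similarly. The bar involution fixes all words.

Write $B\sqsubseteq A$ if the two matrices have the same row and column sums and

$$\sum_{s\le i,\ u\ge j}b_{su}\le\sum_{s\le i,\ u\ge j}a_{su}\qquad(i<j),$$

and the same inequalities hold for their transposes. Put $|A|=\sum_{i=1}^n\sum_j|i-j|a_{ij}$. Summing the inequalities with $j=i+1$ shows that $B\sqsubseteq A$ implies $|B|\le|A|$.

We use the following facts from [DF].

* The commutator $E_\alpha F_\beta-F_\beta E_\alpha$ is a combination of words of smaller size, with coefficients in $\mathbb Q(v)[(K_iK_{i+1}^{-1})^{\pm1}]$. The defining relations are unchanged when all $K_i$ are rescaled by $v$ (Theorem 2.3). Hence $\sigma$ is well defined.
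* Left multiplication by a letter increases $|A|$ by at most the size of the letter (Lemma 6.1).
* For each $A$ there is an EF-word $M_A$ of size $|A|$, whose letters depend only on the off-diagonal part of $A$, such that (Corollary 6.7 and the preceding formula)

$$M_A\in[A]+\sum_{B\sqsubset A}\mathcal Z[B],\qquad \sigma M_A=M_{A+I}.\tag{2.1}$$

Let $\Gamma_{\lambda,m}$ be the finite set of $A$ with row sums $\lambda$ and $|A|\le m$, and let $\dot U_{\lambda,m}$ be the span of these $[A]$.

**Lemma 2.1.** The words of left weight $\lambda$ and size at most $m$ span $\dot U_{\lambda,m}$. The EF-words among them suffice, and so do the FE-words. For large $p$, the map $\pi_p$ is injective on $\dot U_{\lambda,m}$.

*Proof.* These words lie in $\dot U_{\lambda,m}$, and the $M_A$ with $A\in\Gamma_{\lambda,m}$ form a basis of it. A commutator $1_\mu(E_\alpha F_\beta-F_\beta E_\alpha)$ is integral and lies in the $\mathbb Q(v)$-span of smaller words. It therefore lies in their $\mathcal Z$-span. By induction on size, the FE-words span. Finally, $\sigma^p\dot U_{\lambda,m}=\dot U_{\lambda+p\mathbf 1,m}$, and $\Gamma_{\lambda+p\mathbf 1,m}\subset\Theta$ for large $p$. ∎

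For $\lambda=\lambda'+\lambda''$, put $\Delta_{\lambda',\lambda''}(1_\lambda x)=(1_{\lambda'}\otimes1_{\lambda''})\Delta(x)$, where $\Delta$ is the coproduct of the double Hall algebra [DDF]. These maps are determined by multiplicativity and the formulas

$$
\begin{aligned}
\Delta_{\lambda',\lambda''}(1_\lambda E_\alpha)&=\sum_{\alpha'+\alpha''=\alpha}v^{\langle\alpha',\lambda''\rangle-\langle\alpha',\alpha''\rangle}\,1_{\lambda'}E_{\alpha'}\otimes1_{\lambda''}E_{\alpha''},\\
\Delta_{\lambda',\lambda''}(1_\lambda F_\alpha)&=\sum_{\alpha'+\alpha''=\alpha}v^{-\langle\alpha'',\lambda'\rangle-\langle\alpha',\alpha''\rangle}\,1_{\lambda'}F_{\alpha'}\otimes1_{\lambda''}F_{\alpha''}.
\end{aligned}\tag{2.2}
$$

The exponents do not change when $\mathbf 1$ is added to $\lambda'$ or to $\lambda''$.

## 3. Sheaves and diagrams

### 3.1. Parity complexes

A *chain* of rank $r$ is a sequence of $\mathbb C[[\varpi]]$-lattices $L_i\subset\mathbb C((\varpi))^r$ with $L_{i-1}\subset L_i$ and $L_{i-n}=\varpi L_i$. Its weight is $(\dim L_i/L_{i-1})_i$. Let $\mathcal F_\lambda$ be the space of chains of weight $\lambda$. The group $GL_r(\mathbb C((\varpi)))\rtimes\mathbb C^\times$ acts on it, with $\mathbb C^\times$ acting by loop rotation. The orbits on $\mathcal F_\lambda\times\mathcal F_\mu$ are indexed by the $A\in\Theta$ with row sums $\lambda$ and column sums $\mu$ [L2].

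Let $\mathcal P_k(\lambda,\mu)$ be the category of equivariant parity complexes on this space of pairs. Concretely, we fix $L\in\mathcal F_\lambda$ and take complexes on $\mathcal F_\mu$ that are equivariant under the stabiliser of $L$. The category is zero unless $\lambda,\mu\in\mathbb N^n$ have the same sum. Convolution makes these categories into a 2-category $\mathcal P_k$.

We use the following standard facts for a field $k$ [JMW1, §§2, 4.1; L2; JW].

* The categories are Krull–Schmidt, with one indecomposable $\mathcal E_A$ for each $A\in\Theta$ up to shift.
* Taking graded dimensions of stalks gives a ring isomorphism $\mathrm{ch}:K_0(\mathcal P_k)\to S$. The shift $[1]$ corresponds to $v^{-1}$.
* The element ${}^k\{A\}=\mathrm{ch}\,\mathcal E_A$ is bar-invariant and depends only on $\operatorname{char}k$. It lies in $\{A\}+\sum_{B\ne A}\mathcal Z_+\{B\}$, and equals $\{A\}$ in characteristic zero.

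An *$E_\alpha$-step* from $L$ is a chain $L'$ with $L_{i-1}\subset L'_i\subset L_i$ and $\dim L_i/L'_i=\alpha_i$. An *$F_\alpha$-step* is the reverse of an $E_\alpha$-step. For a word $w$, let $Y_w$ be the variety of sequences of steps of type $w$ starting at $L$. It is an iterated bundle of products of Grassmannians, possibly empty. Let $\mathrm{pr}:Y_w\to\mathcal F_\mu$ record the last chain, and put

$$\mathcal E_w=\mathrm{pr}_*k[\dim Y_w].$$

This is the convolution of the complexes attached to the letters. It is therefore parity, and $\mathrm{ch}\,\mathcal E_w=\zeta(w)$. Morphisms between the unshifted pushforwards have even degree. We treat the shifts as relabellings of degrees, so no Koszul signs arise.

We also use $\mathcal E_w$ with coefficients in $\mathbb Z$. Its stalks and costalks are then free and of one parity, since they have that parity over every field. The reductive quotient of each orbit stabiliser is a product of general linear groups. As in [JMW1, Proposition 2.6], it follows that $\operatorname{Hom}^*(\mathcal E_w,\mathcal E_{w'})$ has a filtration with subquotients

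$$\operatorname{Hom}^*(i^*\mathcal E_w,\,i^!\mathcal E_{w'}),\tag{3.1}$$

where $i$ runs over the inclusions of orbits. In particular, this Hom space commutes with extension of scalars from $\mathbb Z$. It is free over

$$R_\lambda=\operatorname{End}^*(\mathcal E_{1_\lambda})=H^*_{\mathbb C^\times\times\prod GL_{\lambda_i}}(\mathrm{pt}).$$

### 3.2. Localisation

Let $T$ be the diagonal torus times loop rotation, and let $Q=\mathbb Q(x_1,\dots,x_r,\delta)$ be the fraction field of $H_T^*(\mathrm{pt})$.

A *configuration* is a $T$-fixed chain. We record it by the sets $X_i$ of $T$-weights of $L_i/L_{i-1}$. They partition $\{x_a+j\delta\}$ and satisfy $X_{i+n}=X_i+\delta$. We call the indices $a$ *particles*. The position of $a$ is the $i$ with $x_a\in X_i$. A $T$-fixed $E$-step moves some particles one place to the right, and a $T$-fixed $F$-step moves some one place to the left. A *path* of type $w$ is a $T$-fixed point of $Y_w$.

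After tensoring with $Q$, the equivariant stalk of $\mathcal E_w$ at a pair of configurations is the space of functions on the paths between them. A morphism $f:\mathcal E_w\to\mathcal E_{w'}$ over $\mathbb Z$ or $\mathbb Q$ thus has a matrix $f(\gamma',\gamma)$, indexed by pairs of paths with the same endpoints. For a fixed initial configuration, the localisation theorem gives

$$\operatorname{Hom}^*(\mathcal E_w,\mathcal E_{w'})\otimes_{R_\lambda}Q\;\cong\;\{\text{all such matrices}\}.\tag{3.2}$$

By freeness, a morphism is determined by its matrix. Vertical composition is matrix multiplication. The localised stalk of a convolution is the sum, over intermediate configurations, of the tensor products of the localised stalks. Horizontal composition is accordingly the tensor product of matrices.

### 3.3. Generating morphisms

We define three kinds of morphisms over $\mathbb Z$. Each makes sense at all the weights $\lambda+p\mathbf 1$ simultaneously, with degree independent of $p$.

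**Boxes.** Let $\Lambda=\mathbb Z[\delta]\otimes\mathrm{Sym}^{\otimes n}$, where $\mathrm{Sym}$ is the ring of symmetric functions. The Chern classes of the $L_i/L_{i-1}$ give a surjection $\Lambda\to R_\lambda$. A box is a homogeneous $f\in\Lambda$, acting on an empty word. Its matrix entry is $f(X_1,\dots,X_n;\delta)$.

**Cups and caps.** For a $T$-fixed step $s$, let $\bar s$ be its reverse, and let $U_i\subset X_i$ be the set of weights that leave $X_i$. Put

$$\epsilon(s)=\prod_{i=1}^n\ \prod_{u\in U_i}\ \prod_{x\in X_i\setminus U_i}(x-u).\tag{3.3}$$

This is the tangent Euler class at $s$ of the variety of steps, up to a sign that depends only on the letter and the weight.

For a letter $G$, the fibre of $Y_{GG^\vee}$ over $L$ is $Y_G$. It is a section of the bundle $Y_{GG^\vee}\to Y_G$, so its normal Euler class at $s$ is $\pm\epsilon(\bar s)$. The Gysin map of this section and integration over it give morphisms

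$$\mathrm{cup}:\mathcal E_{1_\lambda}\to\mathcal E_{1_\lambda GG^\vee},\qquad \mathrm{cap}:\mathcal E_{1_\lambda GG^\vee}\to\mathcal E_{1_\lambda}.$$

We choose their signs so that the entries at the path $s\bar s$ are

$$\mathrm{cup}:\ \epsilon(\bar s),\qquad\qquad\mathrm{cap}:\ \epsilon(s)^{-1}.\tag{3.4}$$

The zigzag identities follow at once from (3.4), so $G$ and $G^\vee$ are biadjoint up to shift. Both morphisms have degree $\dim Y_{G^\vee}-\dim Y_G$. For $G=E_\alpha$ this is $\langle\alpha,\alpha-\lambda\rangle$, and for $G=F_\alpha$ it is $\langle\alpha,\alpha+\lambda\rangle$. Both are invariant under $\lambda\mapsto\lambda+\mathbf 1$.

**Coupons.** Let $w,w'$ be words in the $E$'s whose subscripts have the same sum $\nu$. Let $\mathcal N_\nu$ be the stack of nilpotent representations of the cyclic quiver of dimension $\nu$, further divided by the $\mathbb C^\times$ that scales the arrow $n\to1$. Let $\mathcal L_w$ be the pushforward to $\mathcal N_\nu$ of the constant sheaf on the stack of filtrations with semisimple layers of type $w$. The groups

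$$\mathcal H(w,w')=\operatorname{Hom}^*(\mathcal L_w,\mathcal L_{w'})$$

form a quiver Schur algebra as in [SW]. They do not depend on $\lambda$, are bounded below, and are finitely generated in each degree.

On pairs $L'\subset L$ with $\dim L_i/L'_i=\nu_i$, define $q(L,L')=L/L'\in\mathcal N_\nu$, as in [VV]. The chain $L$ is a projective module over the completed path algebra. Its quotients of dimension $\nu$ therefore form the open set of surjections in the vector bundle with fibres $\operatorname{Hom}(L,V)$, of rank $\sum\lambda_i\nu_i$. Hence $q$ is smooth.

By base change, $\mathcal E_w=q^*\mathcal L_w[\sum\lambda_i\nu_i]$, once $\mathcal L_w$ is normalised by a shift independent of $\lambda$. A coupon is $q^*f$ for a homogeneous $f\in\mathcal H(w,w')$. Its matrix at $(L,L')$ is the stalk of $f$ at the $T$-equivariant representation $L/L'$. Consequently:

$$\text{a coupon's entries do not change when stationary particles are added.}\tag{3.5}$$

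**Lemma 3.1.** For such $w,w'$, the map $\Lambda\otimes\mathcal H(w,w')\to\operatorname{Hom}^*(\mathcal E_w,\mathcal E_{w'})$ is surjective over $\mathbb Z$, at every weight $\lambda$.

*Proof.* For large $\lambda$ the smooth map $q$ is surjective. So the $\mathcal L_w$ also have free stalks and costalks of one parity, and $\mathcal H(w,w')$ has an orbit filtration as in (3.1). The restrictions and corestrictions to orbits are sums of shifted constant sheaves, and $q^*$ commutes with both. It therefore suffices to show that the equivariant cohomology of the preimage of an orbit is generated by $R_\lambda$ and the cohomology of that orbit.

Consider the representation having $a_{ij}$ indecomposable summands with top $i$ and length $j-i$, for $1\le i\le n$ and $j>i$. Choose $a_{ii}$ so that the row sums are $\lambda$. The preimage of its orbit is empty if some $a_{ii}<0$, and otherwise is the orbit indexed by $A$. The reductive quotients of the two stabilisers are

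$$\mathbb C^\times\times\prod_{i<j}GL(a_{ij})\qquad\text{and}\qquad\mathbb C^\times\times\prod_{i\le j}GL(a_{ij}).$$

The total Chern class of the $a_{ii}$-block is that of $L_i/L_{i-1}$ divided by those of the $a_{ij}$-blocks with $j>i$. This proves the claim. ∎

A *diagram* $D:w\to w'$ is a formal vertical composite of boxes, cups, caps and coupons, each with identities added on its left and right. For $p\ge0$, write $w_p=\mathcal E_{\sigma^pw}$. A diagram of degree $d$ gives an element $D_p\in\operatorname{Hom}^d(w_p,w'_p)$ for every $p\ge0$, over $\mathbb Z$ and over every field.

## 4. A uniform spanning theorem

**Theorem 4.1.** Let $w,w'$ be words with the same left and right weights. There is a set $\mathcal D(w,w')$ of diagrams such that

* for each $d$, only finitely many of them have degree at most $d$;
* their values span $\operatorname{Hom}^*(w_p,w'_p)$ for every $p\ge0$ and over every field.

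Their values then also span over $\mathbb Z$.

*Proof.* Call a pair $(w,w')$ *good* if such a set exists.

*Step 1.* Pairs of words in the $E$'s are good. If their subscripts have the same sum, this is Lemma 3.1. Otherwise their supports are disjoint.

Let $e,e'$ be words in the $E$'s and $f,f'$ words in the $F$'s. Attaching cups and caps gives isomorphisms

$$\operatorname{Hom}^*(ef,f'e')\cong\operatorname{Hom}^*(f'^\vee e,e'f^\vee),\qquad
\operatorname{Hom}^*(f'e',ef)\cong\operatorname{Hom}^*(e'f^\vee,f'^\vee e).$$

They are given by the same diagrams for all $p$ and $k$, and the right-hand sides involve only $E$'s. So an EF-word and an FE-word form a good pair, in either order.

*Step 2.* Say that $w$ *reduces to* a class of words if there are finitely many pairs of diagrams $w\xrightarrow{a}u\xrightarrow{b}w$, with $u$ in that class, such that $\mathrm{id}_{w_p}$ is a $k$-linear combination of the $b_pa_p$ for all $p$ and $k$. The coefficients may depend on $p$ and $k$. Reductions can be composed, and can be applied inside a longer word.

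Let $w$ be an FE-word. By Lemma 2.1, we can write $w=\sum_u(c_u^+-c_u^-)u$ in $\dot U$, with finitely many EF-words $u$ and $c_u^\pm\in\mathcal Z_+$. Since $\mathrm{ch}$ is injective, the Krull–Schmidt property gives

$$w_p\oplus\bigoplus_uc_u^-\,u_p\;\cong\;\bigoplus_uc_u^+\,u_p\qquad\text{for all }p\text{ and }k.$$

Hence $\mathrm{id}_{w_p}$ is a sum of composites $w_p\to u_p\to w_p$ whose factors have degrees in a fixed finite set. By Step 1, these factors are combinations of a fixed finite set of diagrams. So FE-words reduce to EF-words. In the same way, EF-words reduce to FE-words.

*Step 3.* Every word reduces to EF-words. Indeed, write $w=w_1G$, where by induction $w_1$ reduces to words $ef$. If $G$ is an $F$, we are done. If $G$ is an $E$, apply Step 2 to $fG$. Symmetrically, every word reduces to FE-words.

*Step 4.* Reduce $w$ to EF-words $u$, and $w'$ to FE-words $u'$. Writing a morphism $g$ as $\mathrm{id}\circ g\circ\mathrm{id}$ expresses it as a combination of composites

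$$w_p\xrightarrow{a_p}u_p\longrightarrow u'_p\xrightarrow{b'_p}w'_p.$$

There are finitely many $a$ and $b'$, and each pair $(u,u')$ is good. So $(w,w')$ is good.

The statement over $\mathbb Z$ follows because the Hom spaces are finitely generated in each degree and commute with base change. ∎

## 5. Closed diagrams are polynomial in the rank

**Theorem 5.1.** For each diagram $D:1_\lambda\to1_\lambda$ there is a unique $\langle D\rangle\in\Lambda_{\mathbb Q}[t]$ such that $D_p$ is the image of $\langle D\rangle|_{t=p}$ in $R_{\lambda+p\mathbf 1}\otimes\mathbb Q$, for every $p\ge0$ with $\lambda+p\mathbf 1\in\mathbb N^n$.

*Proof.* By linearity, we may assume that each box is a power sum $\sum_{x\in X_i}x^j$ with $j\ge1$.

*The state sum.* Multiplying the matrices of the generators expresses the value $D_p(X)$ at a configuration $X$ as a sum over *states*. A state consists of a path from $X$ for each intermediate word of $D$, and one marked particle for each box, which selects a term of its power sum. Consecutive paths must agree outside the generator that separates them, and the two steps at a cup or cap must be mutually reverse. The weight $\mathrm{wt}(s)$ of a state $s$ is the product of the corresponding entries.

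Call a particle *active* in a state if it is marked or moves in some path. The number of active particles is at most a constant $M$ depending only on $D$.

In any state, each particle is moved by as many cups as caps. To see this, count its moves in the successive paths. The count starts and ends at zero. It rises by two at a cup that moves the particle and falls by two at such a cap. A coupon preserves it, because the two paths at a coupon have the same endpoints and consist only of steps to the right.

*Adding inactive particles.* A *cluster* $Y$ consists of $n$ new particles with independent weights $y_i\in X_i$, $1\le i\le n$. Put $y_{i+n}=y_i+\delta$. Adding a cluster raises $p$ by one.

States in which the cluster is inactive correspond bijectively to states $s$ without it. By (3.3)–(3.5), the weight is multiplied by a factor

$$\phi_s(Y)=\frac{\prod_{\text{cups}}\prod_u(y_{i(u)}-u)}{\prod_{\text{caps}}\prod_u(y_{i(u)}-u)}.\tag{5.1}$$

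There is one linear factor for each particle moved by each cup or cap. Here $u$ is a weight of that particle, and $i(u)$ is an index determined by the step. Several inactive clusters contribute the product of their factors. By the preceding count, each particle occurs equally often in the numerator and the denominator of (5.1).

*Finite differences.* Fix a configuration $X$ of weight $\lambda+p_0\mathbf 1$ and clusters $Y^1,\dots,Y^m$. For $J\subset\{1,\dots,m\}$, let $Y^J$ be the union of the clusters indexed by $J$. Consider the polynomial

$$\Phi_m=\sum_J(-1)^{m-|J|}\,D_{p_0+|J|}(X\sqcup Y^J).$$

Group the states according to the set $J_0$ of clusters that contain an active particle. This gives

$$\Phi_m=\sum_{|J_0|\le M}\ \sum_s\mathrm{wt}(s)\prod_{a\notin J_0}\bigl(\phi_s(Y^a)-1\bigr),\tag{5.2}$$

where $s$ runs over the states on $X\sqcup Y^{J_0}$ having an active particle in each cluster of $J_0$.

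Now add $ac$ to all variables of $Y^a$, where $c$ is an indeterminate, and expand at $c=\infty$. Up to relabelling the clusters, only finitely many rational functions $\mathrm{wt}(s)$ occur in (5.2) as $m$ varies. So $\mathrm{wt}(s)=O(c^C)$, with $C$ independent of $m$.

For $a\notin J_0$, a linear factor of $\phi_s(Y^a)$ has leading term $(a-b)c$. Here $b\in J_0\cup\{0\}$ labels the cluster of the active particle, with $b=0$ for a particle of $X$. These leading terms cancel between numerator and denominator. Hence $\phi_s(Y^a)-1=O(c^{-1})$, and

$$\Phi_m=O(c^{\,C+M-m}).$$

But $\Phi_m$ is a polynomial in $c$. It therefore vanishes for $m>C+M$.

Set $c$ and all cluster variables equal to zero in this polynomial identity. All sufficiently high finite differences at $j=0$ of

$$j\longmapsto D_{p_0+j}(X\sqcup0^j)\tag{5.3}$$

vanish, where $0^j$ means $j$ zeros in each of $X_1,\dots,X_n$. By Newton's formula, (5.3) is polynomial in $j$ on all of $\mathbb N$.

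*Conclusion.* For large $p$, the map $\Lambda\to R_{\lambda+p\mathbf 1}$ is bijective in the degree of $D$, so we may regard $D_p$ as an element of $\Lambda$. Adjoining zeros does not change a symmetric function. Thus (5.3), with $p_0$ large, gives a unique $\langle D\rangle$ with the required property for all large $p$. For arbitrary $p_0$, the polynomial (5.3) agrees with $\langle D\rangle|_{t=p_0+j}(X)$ for large $j$. It therefore agrees at $j=0$. ∎

## 6. The 2-category and its Grothendieck ring

**Definition.** The objects of $\mathcal U$ are the weights, and its 1-morphisms are the words. The space of 2-morphisms of degree $d$ is

$$\mathcal U^d(w,w')=\operatorname{span}_{\mathbb Q[t]}\{(D_p)_{p\ge0}:\deg D=d\}\ \subset\ \prod_{p\ge0}\operatorname{Hom}^d_{\mathbb Q}(w_p,w'_p),$$

where $t$ acts on the $p$-th factor by $p$. Compositions are taken factor by factor.

By Theorem 5.1, $\mathcal U^*(1_\lambda,1_\lambda)=\Lambda_{\mathbb Q}[t]$ for every $\lambda\in\mathbb Z^n$. Setting $t=0$ therefore retains much more than the factor $p=0$.

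**Proposition 6.1.** Each $\mathcal U^d(w,w')$ is a free $\mathbb Q[t]$-module of finite rank. The evaluation map

$$\mathcal U^d(w,w')/(t-p)\longrightarrow\operatorname{Hom}^d_{\mathbb Q}(w_p,w'_p)$$

is surjective for every $p\ge0$ and bijective for large $p$.

*Proof.* Surjectivity is Theorem 4.1, which also bounds the dimension of the target independently of $p$.

For an endomorphism $f$ of $w_p$, let $\mathrm{cl}(f)$ be its closure on the right by nested cups and caps. By (3.4),

$$\mathrm{cl}(f)=\sum_\gamma f(\gamma,\gamma)\prod_{s\in\gamma}\frac{\epsilon(\bar s)}{\epsilon(s)}.$$

All the weights in this trace are nonzero. By (3.2), the pairing $(g,f)\mapsto\mathrm{cl}(gf)$ is nondegenerate at every $p$.

For diagrams $g:w'\to w$, take the coefficients of $\langle\mathrm{cl}(gf)\rangle$ in a homogeneous basis of $\Lambda$. This gives a family of $\mathbb Q[t]$-linear functionals $\varphi:\mathcal U^d(w,w')\to\mathbb Q[t]$.

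These functionals separate elements. Indeed, if they all kill $f$, Theorem 5.1 gives $\mathrm{cl}(g_pf_p)=0$ for every $p$ and every diagram $g$. Theorem 4.1 and nondegeneracy then give $f_p=0$ for every $p$. In particular, the module is torsion-free. Moreover, for fixed $\varphi$ and large $p$, the number $\varphi(f)(p)$ is a linear function of $f_p$.

If $f_1,\dots,f_s$ are linearly independent, we can choose $\varphi_1,\dots,\varphi_s$ with $\det(\varphi_i(f_j))\ne0$. Then the $(f_j)_p$ are linearly independent for large $p$, so $s$ is bounded. For $s$ maximal, $(\varphi_1,\dots,\varphi_s)$ embeds the module in $\mathbb Q[t]^s$. Hence it is free of finite rank. Applying the same observation to a basis proves injectivity for large $p$. ∎

It follows that each $\mathcal U_\tau$ has Krull–Schmidt Hom categories. We determine their indecomposables by comparison with parity sheaves, if necessary in positive characteristic.

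Fix $\tau,\lambda,m$. Let $\mathcal W$ be the finite set of words of left weight $\lambda$ and size at most $m$. Let $\mathcal U_\tau^{\mathcal W}$ consist of the summands of finite sums of shifts of these words.

**Proposition 6.2.** There are an integer $p_0$ and a nonzero $h\in\mathbb Z[\tau]$ with the following property. Let $k$ be an algebraically closed field and $p\ge p_0$. Suppose that $\tau\mapsto p$ defines a homomorphism $\mathbb Z[\tau]\to k$ that does not kill $h$. Then there is a $\mathcal Z$-linear isomorphism

$$K_0(\mathcal U_\tau^{\mathcal W})\xrightarrow{\ \sim\ }\pi_p(\dot U_{\lambda,m}),\qquad[w]\mapsto\pi_p(w).$$

It takes the classes of indecomposables bijectively onto the elements $v^j\cdot{}^k\{A+pI\}$ with $A\in\Gamma_{\lambda,m}$ and $j\in\mathbb Z$.

*Proof.* First consider the sheaves, with $p$ large. Characters record stalks, so the summands of the $w_p$, $w\in\mathcal W$, are shifts of $\mathcal E_{A+pI}$ with $A\in\Gamma_{\lambda,m}$. By (2.1) and induction on $\sqsubset$, the complex $(M_A)_p$ contains $\mathcal E_{A+pI}$ once, and its other summands have smaller indices. Thus

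$${}^k\{A+pI\}\in\pi_p(M_A)+\sum_{B\sqsubset A}\mathcal Z\,\pi_p(M_B),\tag{6.1}$$

and these elements form a basis of $\pi_p(\dot U_{\lambda,m})$.

By Theorem 4.1, there is $d_0\ge0$ such that all morphisms of degree less than $-d_0$ between words of $\mathcal W$ vanish, both in $\mathcal U$ and for every $p$ and $k$. An isomorphism between summands can then involve only a shift of absolute value at most $d_0$. Put

$$P=\bigoplus_{w\in\mathcal W}\ \bigoplus_{j=0}^{d_0}w[j].$$

Choose a $\mathbb Q[t]$-basis $(f_i)$ of the degree-zero endomorphism algebra of $P$. Choose $N$ so that the following finitely many expressions have coefficients in $\mathbb Z[1/N][t]$:

* the $f_i$ in terms of diagrams;
* the spanning diagrams of Theorem 4.1, in the relevant degrees, in terms of the $f_i$;
* the products $f_if_{i'}$ and the identities of the $w[j]$, in terms of the $f_i$.

Let $\mathcal A$ be the $\mathbb Z[1/N][t]$-algebra with basis $(f_i)$. The $(f_i)_p$ span $\operatorname{End}(P_p)$ over $\mathbb Z[1/N]$. By Proposition 6.1 they are independent for all $p\ge p_0$, for some $p_0$. Therefore

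$$\mathcal A\otimes_{t\mapsto p}k\cong\operatorname{End}_k(P_p)\qquad(p\ge p_0,\ N\in k^\times).\tag{6.2}$$

On the other hand, $\mathcal A_{\mathbb C}=\mathcal A\otimes_{t\mapsto\tau}\mathbb C$ is the endomorphism algebra of $P$ in $\mathcal U_\tau$. Decompose the identity of each $w\in\mathcal W$ into primitive orthogonal idempotents, and use the same decomposition on its shifts. Identify $\mathcal A_{\mathbb C}/\mathrm{rad}$ with a product of matrix algebras in which these idempotents are the diagonal matrix units.

Choose a finitely generated subring $\mathbb O\subset\mathbb C$, containing $\tau$ and $1/N$, such that the idempotents lie in $\mathcal A_{\mathbb O}$ and the quotient map restricts to a surjection

$$\mathcal A_{\mathbb O}\longrightarrow\prod_i\mathrm{Mat}_{m_i}(\mathbb O).$$

Its kernel is nilpotent. After base change along any homomorphism $\mathbb O\to k$, the idempotents therefore remain primitive, and two of them are conjugate exactly when they were conjugate over $\mathbb C$.

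By Chevalley's theorem, there is a nonzero $h\in\mathbb Z[\tau]$ such that every homomorphism from $\mathbb Z[\tau]$ to an algebraically closed field that does not kill $h$ extends to $\mathbb O$. Now (6.2) gives a bijection between the indecomposables on the two sides. It respects shifts and multiplicities in words, which proves the proposition. ∎

### Proof of Theorem A(1)

Pairs $(k,p)$ as in Proposition 6.2 exist with $p$ arbitrarily large. If $\tau$ is transcendental, take $k=\mathbb C$. If $\tau$ is algebraic, then $h$ divides a nonzero integer in $\mathbb Z[\tau]$, and the minimal polynomial of $\tau$ has a root modulo infinitely many primes $\ell$. Take such an $\ell$ large, $k=\overline{\mathbb F}_\ell$, and $p$ a large lift of the root.

Composing with $\pi_p^{-1}$ gives an isomorphism $K_0(\mathcal U_\tau^{\mathcal W})\cong\dot U_{\lambda,m}$ with $[w]\mapsto w$. Since words span, it does not depend on $(k,p)$. Taking the union over $m$ and the sum over $\lambda$ gives $K_0(\mathcal U_\tau)\cong\dot U$. This is multiplicative, because words multiply by concatenation. ∎

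The classes of the indecomposables of $\mathcal U_\tau$ are thus the elements $v^jb^\tau_A$, where

$$\pi_p(b_A^\tau)={}^k\{A+pI\}\tag{6.3}$$

for all pairs $(k,p)$ as above. Taking $\tau$ transcendental and comparing $k=\mathbb C$ with $k=\overline{\mathbb F}_\ell$ proves **Corollary C**.

### Proof of Theorem A(2) and Theorem B(1), (2), (4), (6)

Put $b_A=b_A^0$. For $\tau=0$, equation (6.3) holds whenever $\ell=\operatorname{char}k$ is a large prime and $p$ is a positive multiple of $\ell$. With Lemma 2.1, this proves B(6).

Triangularity follows from (6.1) and (2.1). Bar-invariance follows from (6.3), since $\pi_p$ commutes with the bar involutions. This proves B(1). A composite of indecomposable 1-morphisms is a direct sum of shifted indecomposables, which proves B(2).

Evaluation at $p=0$ gives a 2-functor $\mathcal U_0\to\mathcal P_{\mathbb C}$ inducing $\zeta$. It is full by Proposition 6.1. A full additive functor between Krull–Schmidt categories takes each indecomposable to an indecomposable or to zero. It also takes nonisomorphic indecomposables with nonzero images to nonisomorphic objects.

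For $A\in\Theta$, the element $\zeta(b_A)$ has leading term $[A]$. It is the class of an indecomposable, so it equals $\{A\}$. These images exhaust the indecomposables of $\mathcal P_{\mathbb C}$ up to shift. Hence the functor is essentially surjective, and $\zeta(b_A)=0$ for $A\notin\Theta$. ∎

## 7. Positivity of the coproduct

We use hyperbolic localisation [Br]. Its compatibility with parity sheaves is as in [JMW2], and its relation to the coproduct is as in [L3, FL].

**Lemma 7.1.** Let $\lambda',\lambda''\in\mathbb N^n$ and $x\in1_{\lambda'+\lambda''}\dot U$. If $\zeta(x)$ is the character of a parity complex over $k$, then

$$(\zeta\otimes\zeta)\Delta_{\lambda',\lambda''}(x)\in\sum_{B,C}\mathcal Z_+\,{}^k\{B\}\otimes{}^k\{C\}.$$

*Proof.* Take as base chain a direct sum of chains of weights $\lambda'$ and $\lambda''$, and let $\mathbb C^\times$ scale the first summand. The fixed locus in $\mathcal F_\mu$ is $\bigsqcup\mathcal F_{\mu'}\times\mathcal F_{\mu''}$. Let $\mathrm{HL}$ be restriction to the attracting sets, followed by pushforward with compact support to the fixed locus.

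The fixed components of $Y_w$ are the products $Y_{w'}\times Y_{w''}$ obtained by splitting each subscript as $\alpha=\alpha'+\alpha''$. Let $d^+$ and $d^-$ be the ranks of their attracting and repelling normal bundles. By base change and the Białynicki-Birula decomposition, $\mathrm{HL}(\mathcal E_w)$ is an iterated extension of the complexes

$$\mathcal E_{w'}\boxtimes\mathcal E_{w''}[d^--d^+].$$

All of them have the parity of $\dim Y_w$, so the extensions split.

Every parity complex is a summand of a sum of shifts of the $\mathcal E_w$. Hence $\mathrm{HL}$ takes it to a sum of shifts of the indecomposable complexes $\mathcal E_B\boxtimes\mathcal E_C$. The induced linear map on characters is therefore positive in the $k$-canonical bases. It sends $\zeta(w)$ to $\sum v^{d^+-d^-}\zeta(w')\otimes\zeta(w'')$.

The exponent $d^+-d^-$ is a sum over the letters. For a letter with left weights $\lambda',\lambda''$, the tangent spaces of the Grassmannians give the contributions

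$$\sum_i(\alpha'_i\lambda''_i-\alpha''_i\lambda'_i)\ \text{ for }E_\alpha,\qquad
\sum_i(\alpha''_i\lambda'_{i+1}-\alpha'_i\lambda''_{i+1})\ \text{ for }F_\alpha.\tag{7.1}$$

To compare with (2.2), give $E_\alpha$ degree $\alpha$ and $F_\alpha$ degree $-\alpha$. A word of degree $\nu$ and left weight $\lambda$ has right weight $(\lambda_i-\nu_i+\nu_{i-1})_i$. For a pair of words with left weights $\lambda',\lambda''$ and degrees $\nu',\nu''$, put

$$\beta=\sum_i(\nu''_i\lambda'_i-\nu'_i\lambda''_{i+1})-\langle\nu',\nu''\rangle.$$

The formula for the right weight shows that $\beta$ is additive under concatenation. Adding $\beta$ to (7.1) gives exactly the exponents in (2.2).

Geometrically, $\nu_i$ is the relative index of the $i$-th lattices of a pair of chains, which is locally constant. So $(\zeta\otimes\zeta)\Delta_{\lambda',\lambda''}$ is obtained from $\mathrm{HL}$ by multiplying by a power of $v$ on each connected component. This preserves positivity. ∎

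*Proof of Theorem B(3).* Let $b_A\in\dot U_{\lambda,m}$. Then $\Delta_{\lambda',\lambda''}(b_A)$ lies in $\dot U_{\lambda',m}\otimes\dot U_{\lambda'',m}$. Choose a prime $\ell$ so large that (6.3) holds on these three modules for $p=\ell$ and $p=2\ell$. By the shift invariance of (2.2),

$$(\pi_\ell\otimes\pi_\ell)\Delta_{\lambda',\lambda''}(b_A)
=(\zeta\otimes\zeta)\Delta_{\lambda'+\ell\mathbf 1,\,\lambda''+\ell\mathbf 1}(\sigma^{2\ell}b_A).$$

Since $\zeta(\sigma^{2\ell}b_A)={}^\ell\{A+2\ell I\}$, Lemma 7.1 shows that the right side is positive in the $\ell$-canonical bases. By (6.3), its coefficients are those of $\Delta_{\lambda',\lambda''}(b_A)$ in the basis $b_B\otimes b_C$. ∎

## 8. Comparison with the known canonical bases

Call a word *special* if its letters are all $E$'s, or all $F$'s, or all divided powers of Chevalley generators. The last condition means that each subscript has just one nonzero entry.

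**Lemma 8.1.** Let $x\in1_\lambda\dot U$ be a linear combination of special words. If $\pi_p(x)$ is a canonical basis element of $S$ for all large $p$, then $x\in\mathbf B$.

*Proof.* We use a version of Lusztig's transfer map [L3]. Let $\chi:1_{\mathbf 1}\dot U\to\mathcal Z$ give the coefficient of $b_I=1_{\mathbf 1}$ in the basis $\mathbf B$. By B(4), $\chi(w)$ is the graded multiplicity in $\mathcal E_w$, over $\mathbb C$, of the skyscraper sheaf at the base chain $L$.

We claim that $\chi(w)=0$ for every nonempty special word $w$. If its letters are all $E$'s or all $F$'s, then $L$ is not in the support of $\mathcal E_w$.

In the Chevalley case, the variety of first steps is empty or consists of a single chain $L'$. This chain is obtained from the complete chain $L$ by replacing the $L_j$, for $j$ in one residue class, by their neighbours. Then $\mathcal E_w$ is the complex of the remaining word based at $L'$. The supports of its simple summands are therefore stable under the stabiliser of $L'$. That group does not fix $L$, which proves the claim.

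Define

$$\psi=(\mathrm{id}\otimes\chi)\Delta_{\mu,\mathbf 1}:\ 1_{\mu+\mathbf 1}\dot U\longrightarrow1_\mu\dot U.$$

By B(3), $\psi$ preserves $\sum_B\mathcal Z_+b_B$. Splitting a special word gives special words. So (2.2) and the claim show that $\psi=\sigma^{-1}$ on special words.

Choose $m$ with $x\in\dot U_{\lambda,m}$. For large $p$ we have $\zeta(\sigma^px)=\{A\}=\zeta(b_A)$ for some $A\in\Gamma_{\lambda+p\mathbf 1,m}$, and $\zeta$ is injective on $\dot U_{\lambda+p\mathbf 1,m}$. Hence $\sigma^px=b_A$, and

$$x=\psi^p(b_A)=\sum_Bc_Bb_B\qquad\text{with }c_B\in\mathcal Z_+.$$

Now apply $\pi_\ell$ for a large prime $\ell$. The left side becomes a single canonical basis element. Each $\pi_\ell(b_B)={}^\ell\{B+\ell I\}$ is $\{B+\ell I\}$ plus a $\mathcal Z_+$-combination of other canonical basis elements. So exactly one $c_B$ is nonzero, and it equals $1$. ∎

*Proof of Theorem B(5).* The elements in question are nonzero combinations of special words. Each $\pi_p$ sends each of them to a canonical basis element or to zero. For Lusztig's basis this is the theorem of Schiffmann–Vasserot and McGerty [SV, Mc]. For the Hall algebras it is [DF, Theorem 7.7 and Proposition 7.9]. By Lemma 2.1 the images are nonzero for large $p$, so Lemma 8.1 applies. ∎

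This completes the proofs of Theorems A and B.

## 9. Two examples

**The Du–Fu basis is different from $\mathbf B$.** Let $E,F$ be the Chevalley generators at the vertex $1$. The multiplication formula of [DF] gives

$$1_\lambda EF=[A]+v^{-\lambda_2}\,\frac{v^{\lambda_1}-v^{-\lambda_1}}{v-v^{-1}}\,1_\lambda,$$

where the off-diagonal entries of $A$ are $a_{12}=a_{21}=1$ and their periodic translates. The element $\theta_A$ is characterised by bar-invariance and by having lower coefficients in $v^{-1}\mathbb Z[v^{-1}]$. For $\lambda=-\mathbf 1$ this gives

$$1_\lambda EF=\theta_A-(v+v^{-1})1_\lambda,$$

which is the kind of negativity found in [LW]. By contrast, $b_A=1_\lambda EF$ by B(5).

**The value $t=0$ is necessary.** Consider the circle $\mathrm{cap}\circ\mathrm{cup}$ for the letter $E_{\mathbf 1}$ at the weight $0$. The cup and the cap both have degree zero. By (3.4), its value at $p\ge1$ is

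$$\sum_{u_i\in X_i}\ \prod_{i=1}^n\frac{\prod_{x\in X_{i+1}\setminus\{u_{i+1}\}}(u_i-x)}{\prod_{x\in X_i\setminus\{u_i\}}(u_i-x)}.$$

This is an integral of degree zero over $(\mathbb P^{p-1})^n$, so it can be computed nonequivariantly. It is the coefficient of $\prod_iu_i^{p-1}$ in

$$\prod_{i\in\mathbb Z/n}\frac{u_i^p-u_{i+1}^p}{u_i-u_{i+1}},$$

which is $p$. The circle therefore equals $t$.

For $\tau\ne0$, it follows that $1_0$ is a summand of $1_0E_{\mathbf 1}F_{\mathbf 1}$ in $\mathcal U_\tau$. But $\zeta$ kills this word and does not kill $1_0$. So the basis $(b_A^\tau)$, although positive for multiplication, cannot satisfy B(4). This applies in particular to transcendental $\tau$, where (6.3) identifies $b^\tau_A$ with the ordinary limit of the elements $\{A+pI\}$. Among the categories $\mathcal U_\tau$, only $\mathcal U_0$ gives a basis lifting the canonical bases of all affine $q$-Schur algebras.
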